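\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Gtc}{\Gamma^{\infty}_{tc}}

\begin{document}

\title{Invariant quantization and almost holomorphic sections}
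\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Mathai proved that quantization commutes with reduction, for high powers of the prequantum line bundle, for proper Hamiltonian actions where neither the group nor the orbit space need be compact. We give a short proof of their theorem in its full generality. The deformation parameter of the Dirac operator is held fixed, and only the power of the line bundle tends to infinity. Both indices in the theorem then count almost holomorphic sections of a line bundle. The two counts are compared by multiplying by a Gaussian and by integrating against it. This replaces the analytic localization theory of Bismut and Lebeau.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let a Lie group $G$ act on a symplectic manifold $(M,\omega)$, with momentum map $\mu$ and equivariant prequantum line bundle $L$. For compact $M$ and $G$, the quantization of $M$ is the equivariant index of the Spin$^c$-Dirac operator coupled to $L$. The principle that \emph{quantization commutes with reduction}, due to Guillemin and Sternberg \cite{GS}, identifies the invariant part of this index with the quantization of $M_0=\mu^{-1}(0)/G$. It was proved by Meinrenken \cite{Mei}, by Tian and Zhang \cite{TZ} and by Paradan \cite{Par}.

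Tian and Zhang add to the Dirac operator a large multiple of Clifford multiplication by a vector field built from $\mu$. They then use the estimates of Bismut and Lebeau \cite{BL} to compare the small eigenvalues of this operator with those of a Dirac operator on $M_0$.

\subsection{Earlier work in the noncompact case}

For noncompact $G$ and compact $M/G$, a version of the principle was conjectured by Landsman \cite{Lan}. Mathai and Zhang \cite{MZ} proved it for high powers $L^p$ of $L$. Hochs and Mathai \cite{HM} allowed $M/G$ to be noncompact as well, by using an equivariant family of inner products on $\kg^*$ to define the deformation. Their theorem is the subject of this paper. Its proof ends with an appeal to the analysis of \cite{BL,TZ}, and the extension to Spin$^c$-manifolds in \cite{HM2} follows the same approach.

Braverman \cite{Br2} proved cobordism invariance of the index used in \cite{HM}. For a class of reductive groups, Hochs and Song \cite{HS} obtained a non-asymptotic Spin$^c$ formula for it, by induction from a multiplicity theorem for compact groups. There are also $K\!K$-theoretic treatments of deformed Dirac operators and reduction for compact groups \cite{LRS,Rod}.

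\subsection{The result and the method of proof}

Write $Q(M,p\omega)^G$ for the invariant quantization of Hochs and Mathai. It is the index, on invariant sections, of a deformed Dirac operator $D_{p,t}$ coupled to $L^p$, where $t$ is the deformation parameter. We prove that this index is well-defined, and that
\begin{equation}\label{eq main}
Q(M,p\omega)^G=Q(M_0,p\omega_0)\qquad\text{for all large }p.
\end{equation}
These are the two main results of \cite{HM}. Precise statements are given in Theorems \ref{thm index} and \ref{thm main}.

The proof in \cite{HM} takes $p$ large and then lets $t\to\infty$. In that limit the whole Dirac operator of $M_0$ survives, and has to be identified. We fix $t$ and let $p\to\infty$. Then the odd kernels on $M$ and on $M_0$ vanish, and both operators have a spectral gap of order $\sqrt p$. This has two consequences. First, each index is the dimension of a space of sections $\sigma$ of a \emph{line bundle} satisfying $\|\dbar\sigma\|\le C\|\sigma\|$, and no larger such space exists. So the spinor bundles of $M$ and $M_0$ never have to be compared. Second, errors that stay bounded as $p\to\infty$ are harmless, and norms only matter up to constant factors.

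In normal coordinates $y$ around $\mu^{-1}(0)$, the operator $\dbar$ on invariant sections consists, to leading order, of the operator $\dbar$ on $M_0$ and the operators $\partial/\partial y_j+2\pi py_j$. The latter annihilate $e^{-\pi p|y|^2}$. Multiplication by this Gaussian gives one inequality in \eqref{eq main}, and integration against it gives the other.

The analytic facts we quote are the Lichnerowicz formula, interior elliptic regularity, Rellich's lemma, elementary Fredholm theory and the spectrum of the harmonic oscillator. We use no index theorem, no resolvent or kernel expansion, and no case of the Guillemin--Sternberg conjecture.

Several ingredients are not new. The deformation and the formula for its square come from \cite{TZ,HM}, and the idea of rescaling it at infinity from \cite{Br1,HM}. We give short proofs of what we need of these. For compact manifolds without a group action, the gap and the description of the index by sections of $L^p$ go back to Guillemin and Uribe \cite{GU} and Borthwick and Uribe \cite{BU}. Section \ref{sec gap} adapts the proof of these facts by Ma and Marinescu \cite{MM}. The closest precursor of Section \ref{sec compare} is the work of Ma and Zhang \cite{MaZ} for compact $M$ and $G$, where the same Gaussian occurs in the leading term of an expansion of the invariant Bergman kernel. A related approach through Szeg\H{o} kernels is given in \cite{HH}. What we add is that $L^2$-estimates for first derivatives already suffice for \eqref{eq main}, and that they apply to noncompact groups and orbit spaces.

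\subsection{Outline}

Section \ref{sec results} contains the assumptions and statements. After some remarks on invariant sections in Section \ref{sec invariant}, we show in Section \ref{sec square} that invariant quantization is well-defined. In Section \ref{sec gap} it is expressed in terms of almost holomorphic sections. These are transferred between $M$ and $M_0$ in Section \ref{sec compare}.

\subsection{Notation and conventions}

A \emph{cocompact} set is a closed, $G$-invariant subset of $M$ with compact image in $M/G$. Continuous invariant functions are bounded on such sets. For a $G$-vector bundle $E$, we write $\Gtc(E)^G$ for the space of smooth invariant sections with cocompact support. For $X\in\kg$, the induced vector field is $X^M$ and the Lie derivative is $\cL_X$.

Pointwise norms and inner products are written $|\cdot|$ and $(\cdot,\cdot)$, and integrated ones $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. A \emph{unitary frame} is an orthonormal frame of the form $e_1,Je_1,\dots,e_n,Je_n$. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $p$ and of the sections involved, and $a\asymp b$ if $a\lesssim b\lesssim a$.

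\section{Assumptions and results}\label{sec results}

\subsection{Assumptions}\label{sec assume}

The setting is that of \cite[Subsection 3.1]{HM}. Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, and $J$ an almost complex structure for which $\omega(\cdot,J\cdot)$ is a complete Riemannian metric. Let $L\to M$ be a Hermitian line bundle with a Hermitian connection of curvature $-2\pi i\omega$. A unimodular Lie group $G$ acts properly on $M$, the action lifts to $L$, and all these structures are preserved. The momentum map $\mu\colon M\to\kg^*$ is determined by Kostant's formula
\begin{equation}\label{eq Kostant}
\nabla_{X^M}=\cL_X+2\pi ip\,\mu_X\qquad\text{on sections of }L^p.
\end{equation}
It satisfies $d\mu_X=\omega(X^M,\cdot)=(JX^M,\cdot)$.

We assume that $0$ is a regular value of $\mu$, and that $G$ acts freely on $Z:=\mu^{-1}(0)$. By the formula for $d\mu_X$, the normal space to $Z$ at $z$ is $J(\kg\cdot z)$. So there is an orthogonal decomposition
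\begin{equation}\label{eq split}
T_zM=T^h_zZ\oplus(\kg\cdot z)\oplus J(\kg\cdot z),
\end{equation}
in which $T^h_zZ\subset T_zZ$ is preserved by $J$. The reduced space $M_0=Z/G$ inherits its symplectic form $\omega_0$ and its almost complex structure from $T^hZ$. The bundle $L|_Z$ and its connection descend to a prequantum line bundle $L_0\to M_0$.

Choose a smooth family of inner products $(\cdot,\cdot)_m$ on $\kg^*$ that defines a $G$-invariant metric on $M\times\kg^*\to M$. Let $\mu^*(m)\in\kg$ be dual to $\mu(m)$ with respect to $(\cdot,\cdot)_m$, and set
\[
\HH(m):=(\mu(m),\mu(m))_m,\qquad v_m:=\mu^*(m)^M_m.
\]
The function $\HH$ and the vector field $v$ are invariant. (In \cite{HM}, the vector field $2v$ is called $X_1^{\HH}$.) The last assumption is that \emph{the zero set of $v$ is cocompact}. This set contains $Z$, so $M_0$ is compact. The integer $Q(M_0,p\omega_0)$ is the index of the Spin$^c$-Dirac operator on $M_0$ coupled to $L_0^p$.

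\subsection{Invariant quantization and the main theorem}

Let $S=\bigwedge^{0,*}T^*M$, with its usual Clifford action $c$ and Clifford connection. In terms of a local orthonormal frame $\{e_a\}$, the Spin$^c$-Dirac operator on $S\otimes L^p$ and its deformation are
\[
D_p=\sum_a c(e_a)\nabla_{e_a},\qquad D_{p,t}=D_p+it\,c(v).
\]
A \emph{cutoff function} is a continuous function $f\ge0$ on $M$, with compact support on each orbit, such that $\int_Gf(gm)^2\,dg=1$ for all $m$. A section $s$ is \emph{transversally $L^2$} if $fs$ is square-integrable for all such $f$. We write $\ker_{L^2_T}(D_{p,t}^{\pm})^G$ for the spaces of even and odd smooth, invariant, transversally $L^2$ solutions of $D_{p,t}s=0$.

Invariant quantization is defined using a family of inner products that grows fast enough at infinity. To state the condition, note that $\kappa(X):=\nabla^S_{X^M}-\cL_X$ is a vector bundle endomorphism of $S$ that depends linearly on $X\in\kg$. Consider the invariant endomorphism
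\begin{equation}\label{eq A}
A:=i\sum_a c(e_a)c(\nabla_{e_a}v)-2i\,\kappa(\mu^*)
\end{equation}
of $S$. It does not involve $p$ or $t$.

\begin{definition}\label{def adm}
The family of inner products is \emph{admissible} if there are a cocompact set $K$ and constants $\delta,C_0>0$ such that $\HH\ge\delta$ and $|v|\ge\delta$ outside $K$, and $\Real A\ge-C_0(1+|v|^2)$ on $M$.
\end{definition}

By Lemma \ref{lem square} below, $A$ is the endomorphism of the same name in \cite[Theorem 5.1]{HM}. So the families used by Hochs and Mathai, which are those in \cite[Proposition 6.6]{HM}, are admissible. We mention this only to show that the following statements include theirs.

\begin{theorem}\label{thm index}
\begin{enumerate}
\item[(a)] The given family of inner products becomes admissible after multiplication by a suitable smooth, positive, invariant function.
\item[(b)] For every admissible family there is a $t_0>0$ such that, for all $p\ge1$ and $t\ge t_0$, the spaces $\ker_{L^2_T}(D_{p,t}^{\pm})^G$ are finite-dimensional. The integer
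\[
Q(M,p\omega)^G:=\dim\ker_{L^2_T}(D_{p,t}^{+})^G-\dim\ker_{L^2_T}(D_{p,t}^{-})^G
\]
is the same for all $t\ge t_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Hochs--Mathai]\label{thm main}
For every admissible family there is a $p_0$ such that
\[
Q(M,p\omega)^G=Q(M_0,p\omega_0)\qquad\text{for all integers }p\ge p_0.
\]
\end{theorem}

\begin{remark}
The set $Z$ may be empty, in which case the right hand side is zero. In this generality one cannot take $p_0=1$. Indeed, let $\mathrm{PSL}_2(\R)$ act on the hyperbolic plane, and let $L$ be the canonical bundle. Stabilizers are circles acting nontrivially on the fibres of $L$, so $Z$ is empty. The invariant sections of $S\otimes L$ are the multiples of the area form, which is odd. Hence $Q(M,\omega)^G=-1$.

On the other hand, it is observed in \cite[Remark 3.7]{HM} that $p_0=1$ is possible in the special case where $v$ vanishes only on $Z$. Our argument does not reprove that supplement to the theorem.
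\end{remark}

\section{Invariant sections}\label{sec invariant}

For unimodular groups, one can work with invariant sections as one does with $L^2$-sections on a complete manifold. This section contains the routine verification; compare \cite{Br2,Liu,MZ}.

\subsection{Integration by parts}

Since the action is proper, there is a smooth cutoff function $f$ whose support meets every cocompact set in a compact set. We fix one. For a function or section $\phi$, write $\Av(\phi)=\int_Gg\cdot\phi\,dg$. If $\phi$ is a nonnegative or integrable function, then inserting $1=\int_Gf(gm)^2\,dg$ and substituting $g^{-1}m$ for $m$ gives
\begin{equation}\label{eq Av}
\int_M\phi\,dm=\int_Mf^2\Av(\phi)\,dm.
\end{equation}
By unimodularity, every cutoff function $f_1$ satisfies $\Av(f_1^2)=1$.

For an invariant section $s$ of a Hermitian $G$-vector bundle $E$, set $\|s\|:=\|fs\|_{L^2}$. Taking $\phi=f_1^2|s|^2$ in \eqref{eq Av} shows that this norm does not depend on the cutoff function. If $Y\subset M$ is compact, then $\Av(1_Y)$ is bounded by properness. So taking $\phi=1_Y|s|^2$ gives
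\begin{equation}\label{eq local}
\|s\|_{L^2(Y)}\le C_Y\|s\|.
\end{equation}
Thus the invariant, transversally $L^2$ sections form a Hilbert space $L^2_T(E)^G$.

If $w\in\Gtc(TM)^G$, then $\Av(\dive(f^2w))=\dive(\Av(f^2)w)=\dive w$. Therefore
\begin{equation}\label{eq div}
\int_Mf^2\dive w\,dm=\int_M\dive(f^2w)\,dm=0.
\end{equation}
It follows that the usual integrations by parts are valid on $\Gtc(E)^G$, with no terms involving $df$. In particular, $D_{p,t}$ is symmetric and $\langle\nabla^*\nabla s,s\rangle=\|\nabla s\|^2$.

\subsection{Self-adjointness and compactness}

\begin{lemma}\label{lem sa}
Let $E=S\otimes L^p$ and $D=D_{p,t}$.
\begin{enumerate}
\item[(a)] The closure of $D|_{\Gtc(E)^G}$ in $L^2_T(E)^G$ is self-adjoint. Its domain consists of all $s\in L^2_T(E)^G$ for which the distribution $Ds$ lies in $L^2_T(E)^G$, and its kernel is $\ker_{L^2_T}(D)^G$.
\item[(b)] If $K$ is cocompact, multiplication by $1_K$ is a compact operator from this domain, with the graph norm, to $L^2_T(E)^G$.
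\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq Av}, one has $\langle s,\Av(\phi)\rangle=\int_M(s,\phi)\,dm$ for invariant $s$ and $\phi\in\Gamma_c^\infty(E)$. Hence $D^*s=Ds$ as distributions for every $s$ in the domain of the adjoint. So it suffices to approximate, in the graph norm, any $s$ with $s,Ds\in L^2_T(E)^G$ by elements of $\Gtc(E)^G$. By ellipticity, such an $s$ lies in the Sobolev space $H^1_{\mathrm{loc}}$.

Let $K_1\subset K_2\subset\cdots$ be cocompact sets with union $M$. The invariant functions $\theta_j=\max(0,1-\dist(\cdot,K_j)/j)$ have Lipschitz constants at most $1/j$, and their supports are cocompact because $M$ is complete. As $\theta_js\to s$ in the graph norm, we may assume that $s$ has cocompact support. Now approximate $f^2s$ in $H^1$ by smooth sections $\phi_l$ supported in a fixed compact set. The sections $\Av(\phi_l)$ are supported in a fixed cocompact set, and by properness they converge to $\Av(f^2s)=s$ in $H^1_{\mathrm{loc}}$. So they converge in the graph norm. Elements of the kernel are smooth by ellipticity, and (a) follows.

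A sequence that is bounded in the graph norm is bounded in $H^1_{\mathrm{loc}}$, by \eqref{eq local} and the interior elliptic estimate. By Rellich's lemma, a subsequence converges in $L^2$ on the compact set $K\cap\supp f$. This proves (b).
\end{proof}

From now on, $D_{p,t}$ also denotes this self-adjoint operator.

\section{The square of the deformed operator}\label{sec square}

\subsection{A formula for the square}

\begin{lemma}\label{lem square}
One has
\[
D_{p,t}^2=D_p^2+tA+4\pi pt\,\HH+t^2|v|^2-2it\,\cL_{\mu^*},
\]
where $(\cL_{\mu^*}s)(m):=(\cL_{\mu^*(m)}s)(m)$. The last term vanishes on invariant sections.
\end{lemma}

\begin{proof}
The Clifford relations give $(ic(v))^2=|v|^2$ and
\[
D_pc(v)+c(v)D_p=\sum_ac(e_a)c(\nabla_{e_a}v)-2\nabla_v.
\]
At a point $m$, apply \eqref{eq Kostant} and the definition of $\kappa$ with $X=\mu^*(m)$. This gives $\nabla_v=\cL_{\mu^*}+\kappa(\mu^*)+2\pi ip\,\HH$, and the formula follows.
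\end{proof}

\subsection{Rescaling the inner products}

\begin{proof}[Proof of Theorem \ref{thm index}(a)]
Let $K$ be a cocompact neighborhood of the zero set of $v$. Since $\HH>0$ wherever $v\ne0$, there is a continuous, positive, invariant function $h$ on $M$ such that
\[
h\le\min\Bigl(\HH,\ |v|,\ \frac{|v|^2}{1+|A|}\Bigr)\qquad\text{outside }K.
\]
Take a smooth, locally finite, invariant partition of unity $\{\tau_j\}_{j\ge1}$ with cocompact supports, and numbers $a_j>0$ such that $a_j(\tau_j+|d\tau_j|)\le2^{-j}h$. Then $\varphi=\sum_ja_j\tau_j$ is smooth, positive and invariant, and $\varphi+|d\varphi|\le h$.

Multiply the inner products by $\psi=1/\varphi$. This multiplies $\mu^*$, $\HH$ and $v$ by $\psi$. By \eqref{eq A}, it replaces $A$ by $\psi A+ic(d\psi)c(v)$. Outside $K$, we have $\psi\HH\ge1$, $|\psi v|\ge1$ and
\[
|\psi A+ic(d\psi)c(v)|\le\psi^2\bigl(\varphi|A|+|d\varphi|\,|v|\bigr)\le2|\psi v|^2.
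\]
On $K$ the left hand side is bounded. So the new family is admissible.
\end{proof}

For the rest of the paper we fix an admissible family, and $K,\delta,C_0$ as in Definition \ref{def adm}.

\subsection{The Fredholm property}

\begin{proof}[Proof of Theorem \ref{thm index}(b)]
Let $t\ge t_0:=\max(2C_0,4C_0/\delta^2)$. By Lemma \ref{lem square} and the lower bound for $A$,
\begin{equation}\label{eq basic}
\|D_ps\|^2+4\pi pt\,\|\HH^{1/2}s\|^2+\frac{t^2}2\bigl\||v|s\bigr\|^2\le\|D_{p,t}s\|^2+C_0t\|s\|^2
\end{equation}
for $s\in\Gtc(S\otimes L^p)^G$. By Lemma \ref{lem sa}(a), this inequality extends to the domain of $D_{p,t}$. Outside $K$ we have $t^2|v|^2/2\ge2C_0t$, so
\[
C_0t\|s\|^2\le\|D_{p,t}s\|^2+2C_0t\|1_Ks\|^2.
\]
Together with Lemma \ref{lem sa}(b), this implies that $D_{p,t}$ has finite-dimensional kernel and closed range. As $D_{p,t}$ is odd and self-adjoint, $D^+_{p,t}$ is Fredholm, and its index is the difference of dimensions in the theorem.

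By \eqref{eq basic}, the graph norm of $D_{p,t}$ is equivalent to $\|D_ps\|+\||v|s\|+\|s\|$. So for fixed $p$, the operators $D^+_{p,t}$ with $t\ge t_0$ have a common domain, on which they form a norm-continuous family of Fredholm operators. Their index is therefore constant.
\end{proof}

\section{Localizing to sections of the line bundle}\label{sec gap}

From here on the deformation parameter is equal to $t_0$, and $p$ is the only parameter that varies.

\subsection{Two Bochner identities}

For a connection $\nabla$ on a Hermitian vector bundle, let $\nabla^{0,1}$ be its $(0,1)$-part. In a unitary frame,
\begin{equation}\label{eq dbar}
2|\nabla^{0,1}s|^2=\sum_{j=1}^n|\nabla_{e_j}s+i\nabla_{Je_j}s|^2.
\end{equation}
On sections of $L^p$ and $L_0^p$ we write $\dbar$ for $\nabla^{0,1}$. Let $\mathsf N$ be the endomorphism of $S$ that multiplies $(0,q)$-forms by $q$.

\begin{lemma}\label{lem Bochner}
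There is an invariant endomorphism $B$ of $S$, independent of $p$, such that for all $\sigma\in\Gtc(L^p)^G$ and $s\in\Gtc(S\otimes L^p)^G$,
\begin{align}
\|\nabla\sigma\|^2&=2\|\dbar\sigma\|^2+2\pi np\,\|\sigma\|^2,\label{eq B1}\\
\|D_ps\|^2&=2\|\nabla^{0,1}s\|^2+4\pi p\,\langle\mathsf Ns,s\rangle+\langle Bs,s\rangle.\label{eq B2}
\end{align}
\end{lemma}

\begin{proof}
Let $E$ be $L^p$ or $S\otimes L^p$, with curvature $R^E$, and let $s\in\Gtc(E)^G$. Put $\Theta=i\sum_jR^E(e_j,Je_j)$. By \eqref{eq dbar}, the invariant one-form $\beta=\Real(i\nabla s,s)$ satisfies
\begin{align*}
\sum_jd\beta(e_j,Je_j)&=(\Theta s,s)+2\sum_j\Real(i\nabla_{Je_j}s,\nabla_{e_j}s)\\
&=(\Theta s,s)+2|\nabla^{0,1}s|^2-|\nabla s|^2.
\end{align*}
The left hand side times $\omega^n$ equals $n\,d(\beta\wedge\omega^{n-1})$. So it is the divergence of an invariant vector field with cocompact support, and \eqref{eq div} gives
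\[
\|\nabla s\|^2=2\|\nabla^{0,1}s\|^2+\langle\Theta s,s\rangle.
\]
For $E=L^p$ we have $\Theta=2\pi np$, which proves \eqref{eq B1}. For $E=S\otimes L^p$, the endomorphism $\Theta-2\pi np$ comes from the curvature of $S$ and does not depend on $p$. The Lichnerowicz formula \cite[Theorem 2.2]{MM} is the local identity
\[
D_p^2=\nabla^*\nabla+4\pi p\,\mathsf N-2\pi np+B',
\]
where $B'$ is an endomorphism of $S$ determined by the metric and $J$. Combining the last two displayed formulas gives \eqref{eq B2}.
\end{proof}

\subsection{Counting almost holomorphic sections}

For $\sigma\in\Gtc(L^p)^G$, set
\[
\|\sigma\|_p:=\|\dbar\sigma\|+\sqrt p\,\|\HH^{1/2}\sigma\|+\|\sigma\|.
\]
Let $\chi\colon M\to[0,1]$ be any smooth invariant function with cocompact support that equals $1$ near $Z$. Let $\Gamma_p$ be the space of smooth invariant sections of $L^p$ supported in $\supp\chi$.

\begin{proposition}\label{prop count}
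\begin{enumerate}
\item[(a)] For large $p$, there are subspaces $V_p\subset\Gamma_p$ of dimension $Q(M,p\omega)^G$ on which $\|\sigma\|_p\lesssim\|\sigma\|$.
\item[(b)] If $V'_p\subset\Gamma_p$ is any sequence of subspaces on which $\|\dbar\sigma\|\lesssim\|\sigma\|$, then $\dim V'_p\le Q(M,p\omega)^G$ for large $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $D=D_{p,t_0}$, and regard $L^p$ as the degree zero part of $S\otimes L^p$. The inclusion $\C\to S$ and the projection $S\to\C$ have bounded covariant derivatives on $\supp\chi$. On that set, they therefore commute with $\nabla^{0,1}$ up to terms of order zero that are bounded uniformly in $p$.

Let $s$ be a smooth section in the domain of $D$, and let $\sigma\in\Gamma_p$ be the degree zero part of $\chi s$. We claim that
\begin{equation}\label{eq key}
\|\sigma\|_p+\sqrt p\,\|s-\sigma\|\lesssim\|Ds\|+\|s\|.
\end{equation}
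By \eqref{eq basic}, the right hand side controls $\|D_ps\|$ and $\sqrt p\,\|\HH^{1/2}s\|$. The function $\HH$ has a positive lower bound on $\supp(1-\chi)$, because it is at least $\delta$ outside $K$, and positive on the cocompact set $K\cap\supp(1-\chi)$. So $\sqrt p\,\|s-\chi s\|$ is controlled as well. Finally, \eqref{eq B2} applied to $\chi s$ gives
\[
\|\nabla^{0,1}(\chi s)\|+\sqrt p\,\|\chi s-\sigma\|\lesssim\|D_p(\chi s)\|+\|s\|\lesssim\|D_ps\|+\|s\|.
\]
Since $\|\dbar\sigma\|\lesssim\|\nabla^{0,1}(\chi s)\|+\|s\|$ and $|\sigma|\le|s|$, this proves \eqref{eq key}.

If $s$ is odd, then $\sigma=0$. So for large $p$, \eqref{eq key} and Lemma \ref{lem sa}(a) imply that
\begin{equation}\label{eq gap}
\sqrt p\,\|s\|\lesssim\|Ds\|\qquad\text{for all odd $s$ in the domain of }D.
\end{equation}
In particular, the odd kernel vanishes and $Q(M,p\omega)^G=\dim\ker D$.

If $s\in\ker D$ and $p$ is large, then \eqref{eq key} gives $\|s-\sigma\|\le\frac12\|s\|$, and hence $\|\sigma\|_p\lesssim\|s\|\le2\|\sigma\|$. So the map $s\mapsto\sigma$ is injective on $\ker D$, and its image $V_p$ has the properties in (a).

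Now let $\sigma\in V'_p$. By \eqref{eq B2} and boundedness of $v$ on $\supp\chi$, we have $\|D\sigma\|\lesssim\|\dbar\sigma\|+\|\sigma\|\lesssim\|\sigma\|$. Suppose that $\sigma\perp\ker D$. Since $D$ is self-adjoint with closed range, $\sigma=Ds$ for an odd section $s$ in its domain. Then by \eqref{eq gap},
\[
\|\sigma\|^2=\langle D\sigma,s\rangle\lesssim p^{-1/2}\|\sigma\|^2.
\]
For large $p$ this forces $\sigma=0$. So the orthogonal projection $V'_p\to\ker D$ is injective, which proves (b).
\end{proof}

\begin{remark}\label{rem M0}
The action of the trivial group on the compact manifold $M_0$ satisfies all our assumptions, with $v=0$, $\HH=0$, $K=M_0$ and $\chi=1$. So Proposition \ref{prop count} also holds with $\Gamma^\infty(L_0^p)$ in place of $\Gamma_p$, and $Q(M_0,p\omega_0)$ in place of $Q(M,p\omega)^G$.
\end{remark}

If $Z$ is empty, we can take $\chi=0$, and Theorem \ref{thm main} follows from Proposition \ref{prop count}(a). We now assume that $Z$ is not empty.

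\section{Almost holomorphic sections on $M$ and $M_0$}\label{sec compare}

\subsection{Normal coordinates}

Let $\cN\to Z$ be the normal bundle, and let $\cN_0=\cN/G\to M_0$. These are Euclidean vector bundles of rank $k=\dim G$. Since $Z$ is cocompact, there is an $\varepsilon>0$ such that the exponential map is an equivariant open embedding of $\{y\in\cN;\ |y|<2\varepsilon\}$ into $M$. Let $U$ be the image of $\{|y|<\varepsilon\}$, with projection $\pr\colon U\to Z$. We will decrease $\varepsilon$ a few times, always independently of $p$. The map $\mu$ vanishes on $Z$ and its derivative is injective on $\cN$. So for small $\varepsilon$,
\begin{equation}\label{eq Hy}
\HH\asymp|y|^2\qquad\text{on }U.
\end{equation}

Parallel transport along normal geodesics identifies $L|_U$ with $\pr^*(L|_Z)$, unitarily and equivariantly. An invariant section $\sigma$ of $L^p|_U$ thereby becomes a function
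\[
\sigma(x,y)\in(L_0^p)_x,\qquad x\in M_0,\quad y\in(\cN_0)_x,\quad|y|<\varepsilon.
\]
In a local trivialization of the principal bundle $U\to U/G$, the measure $dm$ is the product of Haar measure and a smooth positive density on the base. Since $M_0$ is compact, it follows that for $\sigma$ supported in $U$,
\begin{equation}\label{eq norms}
\|\sigma\|^2\asymp\int_{M_0}\int_{(\cN_0)_x}|\sigma(x,y)|^2\,dy\,dx.
\end{equation}

Cover $M_0$ by finitely many open sets $W$, and fix a unitary frame of $TM_0$ and an orthonormal frame of $\cN_0$ near the closure of each of them. Over $W$ we then have fibre coordinates $y_1,\dots,y_k$. Write $\partial_j=\partial/\partial y_j$, and let $\dbar_x\sigma$ be the result of applying $\dbar$ to the section $\sigma(\cdot,y)$ of $L_0^p|_W$. Our model for $\dbar\sigma$ is
\[
\dbar_W\sigma:=\Bigl(\dbar_x\sigma,\ \tfrac1{\sqrt2}b_1\sigma,\dots,\tfrac1{\sqrt2}b_k\sigma\Bigr),\qquad b_j:=\partial_j+2\pi p\,y_j.
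\]
The models for different sets $W$ need not agree on overlaps.

\subsection{Comparison with the model}

\begin{lemma}\label{lem model}
If $\varepsilon$ is small enough, then for all smooth invariant sections $\sigma$ of $L^p|_U$ one has, pointwise over each set $W$,
\[
\bigl|\,|\dbar\sigma|-|\dbar_W\sigma|\,\bigr|\lesssim|y|\,|\nabla\sigma|.
\]
\end{lemma}

\begin{proof}
The part of $U$ over $W$ is the product of $Z|_W$ and a ball in $\R^k$, with $G$ acting on the first factor. On $Z|_W$, let $e_a$ be the lifts to $T^hZ$ of all the vectors of the frame of $TM_0$, and let $\xi_j=-J\partial_j|_{y=0}$. By \eqref{eq split}, the $\xi_j$ are tangent to the orbits. Extend $e_a$ and $\xi_j$ to the product, independently of $y$. Then $\{e_a,\xi_j,\partial_j\}$ is an invariant frame that is unitary at $y=0$. So it differs from a unitary frame by $O(|y|)$. Here and below, error terms are uniform, by invariance and compactness of $\overline W$.

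Write the connection on $L|_U$ as $\nabla'-2\pi i\alpha$, where $\nabla'$ is pulled back from $Z$. The real, invariant one-form $\alpha$ vanishes at all points of $Z$. The curvature condition and the use of parallel transport give
\[
d\alpha=\omega-\pr^*(\omega|_Z),\qquad\sum_ly_l\,\alpha(\partial_l)=0.
\]
Let $\zeta$ be one of the frame fields. It commutes with every $\partial_l$, so the first equation gives $\partial_l(\alpha(\zeta))-\zeta(\alpha(\partial_l))=\omega(\partial_l,\zeta)$. Multiply by $y_l$, sum over $l$, and use the derivative of the second equation along $\zeta$. The result is
\[
\sum_ly_l\,\partial_l(\alpha(\zeta))+\sum_l\zeta(y_l)\,\alpha(\partial_l)=\sum_ly_l\,\omega(\partial_l,\zeta).
\]
The second sum equals $\alpha(\zeta)$ if $\zeta=\partial_j$, and is zero otherwise. At $y=0$, we have $\omega(\partial_l,e_a)=\omega(\partial_l,\partial_j)=0$ and $\omega(\partial_l,\xi_j)=-\delta_{lj}$. Comparing the terms that are linear in $y$, we obtain
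\[
\alpha(e_a)=O(|y|^2),\qquad\alpha(\partial_j)=O(|y|^2),\qquad\alpha(\xi_j)=-y_j+O(|y|^2).
\]

For fixed $y$, the section $\sigma(\cdot,y)$ over $Z|_W$ is invariant. As $\mu=0$ on $Z$, \eqref{eq Kostant} implies that $\nabla'_{\xi_j}\sigma=0$. Hence, up to errors $O(p|y|^2|\sigma|)$,
\[
\nabla_{e_a}\sigma=\nabla'_{e_a}\sigma,\qquad\nabla_{\partial_j}\sigma=\partial_j\sigma,\qquad\nabla_{\xi_j}\sigma=2\pi ip\,y_j\sigma.
\]
For small $\varepsilon$, the third relation shows that $p|y||\sigma|\lesssim|\nabla\sigma|$. So all errors are $O(|y||\nabla\sigma|)$, and so is the error made by using our frame in \eqref{eq dbar}. Up to such errors, the fields $e_a$ contribute the components of $\dbar_x\sigma$ to \eqref{eq dbar}, and $\nabla_{\xi_j}\sigma+i\nabla_{\partial_j}\sigma=ib_j\sigma$. The lemma now follows from the triangle inequality.
\end{proof}

For smooth invariant sections $\sigma$ supported in $U$, set
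\[
\cE(\sigma):=\Bigl(\sum_W\int_{W\times\R^k}|\dbar_W\sigma|^2\,dx\,dy\Bigr)^{1/2}.
\]

\begin{proposition}\label{prop equiv}
If $\varepsilon$ is small enough, then for all such $\sigma$,
\[
\|\sigma\|_p\asymp\cE(\sigma)+\sqrt p\,\bigl\||y|\sigma\bigr\|+\|\sigma\|.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem model} and the comparison of measures in \eqref{eq norms},
\[
\cE(\sigma)\le C\bigl(\|\dbar\sigma\|+\||y|\nabla\sigma\|\bigr),\qquad\|\dbar\sigma\|\le C\bigl(\cE(\sigma)+\||y|\nabla\sigma\|\bigr).
\]
The constant $C$ is independent of $p$, and remains valid if $\varepsilon$ is decreased. Apply \eqref{eq B1} to $\rho\sigma$, where $\rho=(|y|^2+\eta)^{1/2}$ and $\eta>0$. Since $|y|$ is the distance to $Z$, we have $|d\rho|\le1$. Letting $\eta\to0$, we get
\[
\bigl\||y|\nabla\sigma\bigr\|\le\sqrt2\,\varepsilon\|\dbar\sigma\|+\sqrt{2\pi np}\,\bigl\||y|\sigma\bigr\|+2\|\sigma\|.
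\]
Insert this into the two inequalities above. If $\sqrt2\,C\varepsilon\le\frac12$, the resulting multiple of $\|\dbar\sigma\|$ in the second one can be absorbed into its left hand side. The claim then follows from \eqref{eq Hy}.
\end{proof}

\subsection{Proof of the main theorem}

Fix $\varepsilon$ as in Proposition \ref{prop equiv}. Take the function $\chi$ of Section \ref{sec gap} to be a function of $|y|$, supported in $U$. The Gaussian
\[
\gamma_p(y):=(2p)^{k/4}e^{-\pi p|y|^2}
\]
is well-defined on $\cN_0$, and has $L^2$-norm $1$ on each fibre. On $\R^k$ one has $[b_j,b_l^*]=4\pi p\,\delta_{jl}$. The harmonic oscillator $\sum_jb_j^*b_j$ has kernel $\C\gamma_p$, and the rest of its spectrum consists of the positive integer multiples of $4\pi p$. So for all $\phi\in C_c^\infty(\R^k)$,
\begin{equation}\label{eq osc}
\int|\phi|^2\,dy\le\Bigl|\int\gamma_p\phi\,dy\Bigr|^2+\frac1{4\pi p}\sum_j\int|b_j\phi|^2\,dy.
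\end{equation}
Define linear maps $R_p\colon\Gamma_p\to\Gamma^\infty(L_0^p)$ and $I_p\colon\Gamma^\infty(L_0^p)\to\Gamma_p$ by
\[
(R_p\sigma)(x)=\int_{(\cN_0)_x}\gamma_p(y)\sigma(x,y)\,dy,\qquad(I_pu)(x,y)=\chi(y)\gamma_p(y)u(x).
\]

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $V_p\subset\Gamma_p$ be as in Proposition \ref{prop count}(a), and let $\sigma\in V_p$. By Proposition \ref{prop equiv}, we have $\cE(\sigma)\lesssim\|\sigma\|$. Applying \eqref{eq osc} on each fibre and integrating over $M_0$ gives
\[
\|\sigma\|^2\lesssim\|R_p\sigma\|^2+p^{-1}\cE(\sigma)^2\lesssim\|R_p\sigma\|^2+p^{-1}\|\sigma\|^2.
\]
So for large $p$ we have $\|\sigma\|\lesssim\|R_p\sigma\|$, and $R_p$ is injective on $V_p$. On each set $W$, differentiation under the integral sign gives $\dbar R_p\sigma=\int\gamma_p\,\dbar_x\sigma\,dy$. By the Cauchy--Schwarz inequality,
\[
\|\dbar R_p\sigma\|\le\cE(\sigma)\lesssim\|R_p\sigma\|.
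\]
Thus Proposition \ref{prop count}(b) for $M_0$ (see Remark \ref{rem M0}) applies to the spaces $R_pV_p$. For large $p$, it yields
\[
Q(M,p\omega)^G=\dim R_pV_p\le Q(M_0,p\omega_0).
\]

Conversely, let $V_p^0\subset\Gamma^\infty(L_0^p)$ be the spaces given by Proposition \ref{prop count}(a) for $M_0$, and let $u\in V^0_p$. Since $\int\chi^2\gamma_p^2\,dy$ is positive and tends to $1$, we have $\|I_pu\|\asymp\|u\|$. In particular, $I_p$ is injective. Furthermore,
\[
\dbar_xI_pu=\chi\gamma_p\,\dbar u,\qquad b_jI_pu=(\partial_j\chi)\gamma_pu,\qquad p\int|y|^2\gamma_p^2\,dy=\frac k{4\pi}.
\]
So Proposition \ref{prop equiv} implies that
\[
\|\dbar I_pu\|\le\|I_pu\|_p\lesssim\|\dbar u\|+\|u\|\lesssim\|u\|\lesssim\|I_pu\|.
\]
Thus Proposition \ref{prop count}(b) for $M$ applies to the spaces $I_pV_p^0$. For large $p$, it yields
\[
Q(M_0,p\omega_0)=\dim I_pV_p^0\le Q(M,p\omega)^G.\qedhere
\]
\end{proof}

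\end{document}
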